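\documentclass[10pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

\title[Hurwitz orbits, two mirrors at a time]{In which the Hurwitz orbits on the reflection factorizations of a parabolic quasi-Coxeter element are determined by a short argument, two mirrors at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

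\begin{abstract}
Douvropoulos and Lewis showed that, for a parabolic quasi-Coxeter element of a finite Coxeter group, the Hurwitz orbit of a reflection factorization is determined by the subgroup it generates and the conjugacy classes of its factors. We give a short proof. Like theirs, it starts from the known transitivity on reduced factorizations. From there it uses no classification and no computation: a three-step identity in dihedral groups brings every factorization to a normal form.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. The braid group on $N$ strands acts on $G^N$, with its $i$th standard generator performing the \defn{Hurwitz move}
\[
\sigma_i(g_1,\ldots,g_i,\ g_{i+1},\ldots,g_N)=(g_1,\ldots,g_{i+1},\ g_{i+1}^{-1}g_ig_{i+1},\ldots,g_N).
\]
This \defn{Hurwitz action} permutes the factorizations of any given element of $G$. It originates in the study of branched covers of the sphere \cite{Hurwitz}, where the factors are transpositions. We are concerned with the case in which they are reflections in a finite Coxeter group.

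The orbits are known in many situations. Symmetric groups were treated by Kluitmann \cite{Kluitmann}, dihedral groups by Berger \cite{Berger}, and factorizations of the identity in Weyl groups by Kanev \cite{Kanev}. For Coxeter elements, see \cite{Bessis,BDSW} for reduced factorizations and \cite{LR,WY1} for longer ones. Baumeister, Gobet, Roberts, and Wegener \cite{BGRW} showed that the reduced factorizations of an element form one orbit exactly when the element is \emph{parabolic quasi-Coxeter} (Definition~\ref{def:pqc}).

A Hurwitz move changes neither the subgroup $H$ generated by a tuple nor the number of its entries in each conjugacy class of $H$. Lewis proposed that there are no further obstructions.

\begin{conjecture}[{\cite[\S5]{Lewis}, \cite{DL}}]\label{conj}
Two reflection factorizations of an element $g$ of a finite Coxeter group are in the same Hurwitz orbit exactly when both generate one subgroup $H$ and their multisets of $H$-conjugacy classes agree.
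\end{conjecture}

Douvropoulos and Lewis \cite{DL} proved this for parabolic quasi-Coxeter elements. Wegener \cite{Wegener} recently used their theorem in proving the conjecture for all elements in types $B$ and $D$. The argument of \cite{DL} consists of two inductions on length, and it depends on determining the groups in which every generating set of reflections contains one of minimum size. That determination is made type by type, by computer in the exceptional types. The property fails for some dihedral groups, so the dihedral case is quoted from \cite{Berger}. The inductions also draw on characterizations of parabolic quasi-Coxeter elements by the absolute order \cite{BGRW} and by full reflection length \cite{DLM}, and on a result about conjugacy classes in generating sets \cite{WY2}.

Here we prove the theorem of Douvropoulos and Lewis (Theorem~\ref{thm:main}) without any of these ingredients. Besides textbook facts and Carter's formula for reflection length, we assume only the transitivity on \emph{reduced} factorizations from \cite{BGRW}, which \cite{DL} assumes as well. The idea is to write a factorization as a reduced one followed by pairs $(u,u)$, with the mirrors of the reflections $u$ as close as possible to a suitable base point. The simple reflections of $H$ that the reduced part does not generate are then forced to appear among the pairs, and the theorem follows at once.

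Several parts of this strategy have precedents. Splitting off pairs, and conjugating a pair by the other factors, are techniques of Lewis and Reiner \cite{LR}. A normal form made of doubled simple reflections appears, for the identity in a Weyl group, in \cite{Kanev}. Improving a generating set two reflections at a time is the principle of Dyer's algorithm for canonical generators \cite[Prop.~3.7]{Dyer}. Our contribution is to carry out such a descent by Hurwitz moves, in every finite Coxeter group, without disturbing the reduced part.

Section~\ref{sec:background} collects the background, including a short proof of the splitting lemma of Lewis and Reiner. Section~\ref{sec:doubles} contains two lemmas on dihedral groups, one to exchange a pair and one to choose its replacement. Section~\ref{sec:main} gives the normal form and the theorem.

\section{Reflection groups and their factorizations}\label{sec:background}

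The results in this section are known. Our general reference is \cite{Humphreys}.

\subsection{Finite Coxeter groups}

We regard a finite Coxeter group $W$ as a group generated by orthogonal reflections of a Euclidean space $V$, and write $T$ for its set of reflections. The fixed space of $g\in W$ is $V^g$; for $t\in T$, the hyperplane $V^t$ is the \defn{mirror} of $t$. A \defn{reflection subgroup} is one generated by a subset of $T$, and a \defn{parabolic subgroup} is the pointwise stabilizer of a subspace.

\subsubsection*{Reflection factorizations}
A \defn{reflection factorization} of $g$ is a tuple of reflections with product $g$. The least length of such a tuple is denoted $\ell(g)$, and factorizations of that length are \defn{reduced}.

\begin{lemma}[Carter]\label{lem:carter}
For every $g\in W$ we have $\ell(g)=\codim V^g$. A reflection $t$ occurs in some reduced factorization of $g$ if and only if $V^t\supseteq V^g$.
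\end{lemma}

\begin{proof}
The formula is \cite[Lem.~2]{Carter}; see also \cite[Lem.~1.2.1]{Bessis}. The mirrors of a reduced factorization meet in a subspace of $V^g$ whose codimension in $V$ is at most $\ell(g)$, so they meet in $V^g$. Conversely, if $V^t\supseteq V^g$, then a nonzero normal vector to $V^t$ lies in $(V^g)^\perp=\operatorname{im}(g-1)$; write it as $gp-p$. Since $|gp|=|p|$, the reflection $t$ swaps $p$ and $gp$. Thus $tg$ fixes both $V^g$ and $p\notin V^g$, so $\ell(tg)<\ell(g)$ and $t$ begins a reduced factorization of $g$.
\end{proof}

\subsubsection*{Simple reflections}
Fix a \defn{base point} $\rho\in V$ lying on no mirror. For a reflection subgroup $K$, let $S(K)$ be the set of reflections in the walls of the chamber of $K$ that contains $\rho$. This set generates $K$. We call two distinct reflections $a,b$ a \defn{simple pair} if $\{a,b\}=S(\langle a,b\rangle)$.

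\begin{lemma}[Dyer \cite{Dyer}]\label{lem:simple}
A set $X\subseteq T$ equals $S(\langle X\rangle)$ if and only if every two distinct elements of $X$ form a simple pair.
\end{lemma}

\begin{proof}
Let $\alpha_t$ be the unit normal to $V^t$ on the side of $\rho$. The pair $a,b$ is simple exactly when $\alpha_a$ and $\alpha_b$ make the angle $\pi-\pi/m_{ab}$, where $m_{ab}$ is the order of $ab$. The simple roots of a finite reflection group always make these angles. Conversely, suppose that the vectors $\alpha_x$ for $x\in X$ do. They are pairwise non-acute and lie in an open half-space, so they are linearly independent. Hence $X$ acts on their span as in the geometric representation of the Coxeter group with matrix $(m_{ab})$. By \cite[\S5.4]{Humphreys}, the $\alpha_x$ form a simple system for $\langle X\rangle$, and the corresponding chamber contains $\rho$.
\end{proof}

\subsection{The Hurwitz action}

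We write $\sim$ for Hurwitz equivalence and use juxtaposition for concatenation of tuples. A reflection $a$ is \defn{accessible} in a tuple $\bb$ if it is an entry of some tuple equivalent to $\bb$. The moves $(a,t)\sim(ata,a)$ then give $\bb\sim\bb'(a)$ for some tuple $\bb'$.

For $u\in T$, we call $[u]:=(u,u)$ a \defn{double}. Since
\begin{equation}\label{eq:slide}
(a,u,u)\sim(u,uau,u)\sim(u,u,a),
\end{equation}
a double can be slid to any position in a tuple without altering it or the other entries.

\begin{lemma}\label{lem:two}
If $a,b\in T$ and $r$ is any reflection in $\langle a,b\rangle$, then $(a,b)\sim(r,rab)$.
\end{lemma}

\begin{proof}
Put $z=ab$. The reflections of $\langle a,b\rangle$ are the elements $az^j$, and $\sigma_1^j(a,b)=(az^j,az^{j+1})$.
\end{proof}

The next lemma is due to Lewis and Reiner. Our proof is a Euclidean version of the uniform proof of Wegener and Yahiatene \cite{WY2}, who, following \cite{BDSW}, lower the peaks of a path in the Bruhat graph.

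\begin{lemma}[{\cite[Cor.~1.4]{LR}}]\label{lem:split}
Every reflection factorization of $g\in W$ is equivalent to one of the form $\cc\,[u_1]\cdots[u_p]$, where $\cc$ is a reduced factorization of $g$ and $p\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:slide} and induction on length, it is enough to produce a double in any non-reduced tuple. We work within its shortest non-reduced prefix $(t_1,\ldots,t_N)$, whose product we call $x$. Determinants show that $\ell(x)\equiv N\pmod 2$, so $\ell(x)\leq N-2<\ell(xt_N)$. By Lemma~\ref{lem:carter}, some vector $v$ is fixed by $x$ but not by $xt_N$, and hence not by $t_N$.

Each tuple $(t_1,\ldots,t_N)$ in the orbit defines a walk by $v_0=v$ and $v_j=t_jv_{j-1}$, which returns to $v_N=x^{-1}v=v$. The walk is not constant, because the group generated by the tuple does not fix $v$. Choose the tuple to minimize $\sum_j|v_j-v|$, and let $i$ be the first index at which $|v_i-v|$ is greatest. Then $0<i<N$, and we claim that $t_i=t_{i+1}$.

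If not, then $D=\langle t_i,t_{i+1}\rangle$ is dihedral of order $2m\geq4$. The $D$-orbit of $v_i$ lies on a circle, on which the rotations of $D$ act through the multiples of $2\pi/m$. The points of this circle that are strictly closer to $v$ than $v_i$ is form an open arc, which contains $v_{i-1}$ and has $v_{i+1}$ in its closure. These two points differ by the nontrivial rotation $t_{i+1}t_i$, so the arc subtends more than $2\pi/m$. It therefore contains one of the $m$ equally spaced points $rv_{i-1}$ with $r\in D\cap T$. By Lemma~\ref{lem:two}, we may replace $(t_i,t_{i+1})$ by a pair beginning with this $r$. Doing so moves $v_i$ closer to $v$ and leaves the rest of the walk in place, contrary to minimality.
\end{proof}

\subsection{Parabolic quasi-Coxeter elements}

\begin{definition}\label{def:pqc}
An element of $W$ is \defn{parabolic quasi-Coxeter} if at least one of its reduced factorizations generates a parabolic subgroup.
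\end{definition}

We need one fact about these elements.

\begin{theorem}[{\cite[Thm.~1.1]{BGRW}}]\label{thm:BGRW}
The reduced factorizations of a parabolic quasi-Coxeter element of a finite Coxeter group form a single Hurwitz orbit.
\end{theorem}

\section{Moving a double: conjugation versus exchange}\label{sec:doubles}

The familiar way to change a double is to conjugate it by other factors \cite{LR}. This operation alone does not always lead to simple reflections.

\begin{example}
In the dihedral group $I_2(5)$, let $r_j$ be the reflection in the line at angle $j\pi/5$. Conjugating one of two reflections by the other preserves the angle between their mirrors, so such steps never turn $[r_0][r_2]$ into $[r_0][r_1]$. The two tuples are nevertheless equivalent, because Lemma~\ref{lem:two} and \eqref{eq:slide} give
\[
(r_0,r_2,r_2)\sim(r_1,r_3,r_2)\sim(r_1,r_1,r_0)\sim(r_0,r_1,r_1).
\]
\end{example}

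The same three steps work in general. The resulting equivalence of triples is a small instance of the dihedral theory of \cite{Berger} (compare also \cite[Lem.~2.1]{CLP}), but it is quicker to prove directly.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $a$ be accessible in a tuple of reflections $\bb$. If $u,u'\in T$ satisfy $\langle a,u\rangle=\langle a,u'\rangle$, then $\bb\,[u]\sim\bb\,[u']$.
\end{lemma}

\begin{proof}
Since $\bb\sim\bb'(a)$, it suffices to treat $\bb=(a)$. Put $r=u'au$. Lemma~\ref{lem:two} gives $(a,u)\sim(u',r)$. In particular, $r$ is a reflection in $\langle u',a\rangle$, and $ru=u'a$, so the same lemma gives $(u',a)\sim(r,u)$. Therefore
\[
(a,u,u)\sim(u',r,u)\sim(u',u',a)\sim(a,u',u').\qedhere
\]
\end{proof}

We use exchanges to bring mirrors closer to the base point. For $t\in T$, let $d(t)$ be the distance from $\rho$ to $V^t$.

\begin{lemma}[Descent]\label{lem:descent}
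Let $a,u$ be distinct reflections with $d(a)\leq d(u)$. If they do not form a simple pair, then some $u'\in T$ satisfies $\langle a,u'\rangle=\langle a,u\rangle$ and $d(u')<d(u)$.
\end{lemma}

\begin{proof}
Let $D=\langle a,u\rangle$ have order $2m$, and project orthogonally onto the plane $(V^a\cap V^u)^\perp$. The mirrors of $D$ become $m$ lines at angular spacing $\pi/m$, and the reflections in any two neighboring lines generate $D$. For $r\in D\cap T$, the distance $d(r)$ is a strictly increasing function of the angle $\theta(r)\in(0,\pi/2]$ between the line of $r$ and the line spanned by the image of $\rho$. The two elements of $S(D)$ have $\theta<\pi/m$, and all other reflections of $D$ have $\theta>\pi/m$.

If $a\in S(D)$, then $u\notin S(D)$, and we take $u'$ to be the other element of $S(D)$. If $a\notin S(D)$, we take $u'$ to be the neighbor of $a$ with $\theta(u')=\theta(a)-\pi/m$; then $d(u')<d(a)\leq d(u)$.
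\end{proof}

\section{Main result}\label{sec:main}

Let $g\in W$ be parabolic quasi-Coxeter. Fix a reduced factorization $\cc$ of $g$, and let $P$ be the group it generates. For any reflection $t$,
\begin{equation}\label{eq:P}
t\in P\quad\iff\quad V^t\supseteq V^g\quad\iff\quad t\text{ is accessible in }\cc.
\end{equation}
Indeed, the entries of $\cc$ fix $V^g$ pointwise by Lemma~\ref{lem:carter}, so the first condition implies the second. The second implies the third by Lemma~\ref{lem:carter} and Theorem~\ref{thm:BGRW}. The third implies the first because Hurwitz moves preserve the generated subgroup.

By \eqref{eq:P}, a generic point of $V^g$ lies on the mirrors of $P$ and on no others. We choose the base point $\rho$ so close to such a point that
\begin{equation}\label{eq:near}
d(a)<d(u)\qquad\text{for all }a\in T\cap P\text{ and }u\in T\smallsetminus P.
\end{equation}
For each reflection subgroup $H$, list the elements of $S(H)\smallsetminus P$ in a fixed order as $s_1,\ldots,s_q$, and put
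\[
\cc_H:=\cc\,[s_1]\cdots[s_q].
\]

\begin{proposition}\label{prop:normal}
Every reflection factorization of $g$ that generates $H$ is equivalent to $\cc_H$ followed by zero or more doubles.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split} and Theorem~\ref{thm:BGRW}, the orbit contains tuples of the form $\cc\,[u_1]\cdots[u_p]$. Choose one that minimizes $d(u_1)+\cdots+d(u_p)$. The set
\[
X:=S(P)\cup\{u_i:u_i\notin P\}
\]
generates $\langle P,u_1,\ldots,u_p\rangle=H$. We claim that any two distinct elements $a,u\in X$ form a simple pair. Name them so that $d(a)\leq d(u)$.

If $u\in P$, then $a\in P$ by \eqref{eq:near}. Both then lie in $S(P)$, and the pair is simple by Lemma~\ref{lem:simple}. If $u\notin P$, reorder the doubles so that $u=u_p$. Now $a$ either lies in $P$ or equals $u_j$ for some $j<p$, so by \eqref{eq:P} it is accessible in $\cc\,[u_1]\cdots[u_{p-1}]$. If the pair were not simple, Lemmas~\ref{lem:descent} and~\ref{lem:exchange} would let us replace $[u_p]$ by a double $[u']$ with $d(u')<d(u_p)$, keeping all other entries. This contradicts minimality and proves the claim.

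By Lemma~\ref{lem:simple}, $X=S(H)$. Hence each of $s_1,\ldots,s_q$ occurs among the $u_i$, and we slide the corresponding doubles into place directly after $\cc$.
\end{proof}

\begin{theorem}[Douvropoulos--Lewis]\label{thm:main}
Let $g$ be a parabolic quasi-Coxeter element of a finite Coxeter group. Two reflection factorizations of $g$ are Hurwitz equivalent if and only if both generate one subgroup $H$ and their multisets of $H$-conjugacy classes agree.
\end{theorem}

\begin{proof}
The conditions are necessary because each Hurwitz move preserves both invariants. Suppose that they hold. By Proposition~\ref{prop:normal}, we may take the factorizations to be
\[
\cc_H\,[u_1]\cdots[u_p]\qquad\text{and}\qquad\cc_H\,[u'_1]\cdots[u'_{p'}].
\]
Since the multisets of classes agree, we have $p=p'$, and after reordering the doubles each $u_i$ is conjugate to $u'_i$ in $H$.

Every $s\in S(H)$ is accessible in $\cc_H$, as it either lies in $P$ or is one of the $s_j$. Since $\langle s,u\rangle=\langle s,sus\rangle$, Lemma~\ref{lem:exchange} gives $\cc_H[u]\sim\cc_H[sus]$ for every reflection $u$. The set $S(H)$ generates $H$, so $\cc_H[u_i]\sim\cc_H[u'_i]$ for each $i$. Sliding the doubles next to $\cc_H$ one at a time, we turn the first factorization into the second.
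\end{proof}

\begin{remark}
Two results on which the proof in \cite{DL} relies come out here as consequences. The proof of Proposition~\ref{prop:normal} with $H=W$ shows that $S(W)\cap P=S(P)$, a set of size $\codim V^g=\ell(g)$. So the shortest factorizations of $g$ that generate $W$ are those equivalent to $\cc_W$. They have length $2\rank(W)-\ell(g)$, as in \cite[Thm.~5.8]{DLM}, and they form a single orbit, which is the base case of the main induction in \cite{DL}.
\end{remark}

\begin{remark}
The hypothesis on $g$ entered only through Theorem~\ref{thm:BGRW}. We have thus shown, uniformly for all finite Coxeter groups, that Conjecture~\ref{conj} holds for any element whose reduced factorizations form one orbit. The proof of Theorem~\ref{thm:BGRW} in \cite{BGRW} is itself case by case, but Wegener and Yahiatene \cite[Thm.~1.4]{WY2} have given a uniform one for Weyl groups. For those groups, the whole proof of Theorem~\ref{thm:main} is therefore case-free.
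\end{remark}

\begin{thebibliography}{BGRW17}

\bibitem[BDSW14]{BDSW}
B.~Baumeister, M.~Dyer, C.~Stump, and P.~Wegener, A note on the transitive Hurwitz action on decompositions of parabolic Coxeter elements, \emph{Proc. Amer. Math. Soc. Ser. B} 1 (2014), 149--154.

\bibitem[BGRW17]{BGRW}
B.~Baumeister, T.~Gobet, K.~Roberts, and P.~Wegener, On the Hurwitz action in finite Coxeter groups, \emph{J. Group Theory} 20 (2017), 103--131.

\bibitem[Ber11]{Berger}
E.~Berger, Hurwitz equivalence in dihedral groups, \emph{Electron. J. Combin.} 18(1) (2011), P45.

\bibitem[Bes03]{Bessis}
D.~Bessis, The dual braid monoid, \emph{Ann. Sci. \'Ecole Norm. Sup.} 36 (2003), 647--683.

\bibitem[Car72]{Carter}
R.~W. Carter, Conjugacy classes in the Weyl group, \emph{Compositio Math.} 25 (1972), 1--59.

\bibitem[CLP11]{CLP}
F.~Catanese, M.~L\"onne, and F.~Perroni, Irreducibility of the space of dihedral covers of the projective line of a given numerical type, arXiv:1102.0490 (2011).

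\bibitem[DL24]{DL}
T.~Douvropoulos and J.~B. Lewis, Hurwitz orbits on reflection factorizations of parabolic quasi-Coxeter elements, \emph{Electron. J. Combin.} 31(1) (2024), P1.27; arXiv:2209.00774.

\bibitem[DLM22]{DLM}
T.~Douvropoulos, J.~B. Lewis, and A.~H. Morales, Hurwitz numbers for reflection groups II: Parabolic quasi-Coxeter elements, arXiv:2209.00066 (2022).

\bibitem[Dye90]{Dyer}
M.~Dyer, Reflection subgroups of Coxeter systems, \emph{J. Algebra} 135 (1990), 57--73.

\bibitem[Hum90]{Humphreys}
J.~E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[Hur91]{Hurwitz}
A.~Hurwitz, Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten, \emph{Math. Ann.} 39 (1891), 1--60.

\bibitem[Kan06]{Kanev}
V.~Kanev, Hurwitz spaces of Galois coverings of $\mathbb{P}^1$, whose Galois groups are Weyl groups, \emph{J. Algebra} 305 (2006), 442--456; arXiv:math/0508134.

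\bibitem[Klu88]{Kluitmann}
P.~Kluitmann, Hurwitz action and finite quotients of braid groups, in \emph{Braids}, Contemp. Math. 78, Amer. Math. Soc., 1988, 299--325.

\bibitem[Lew20]{Lewis}
J.~B. Lewis, A note on the Hurwitz action on reflection factorizations of Coxeter elements in complex reflection groups, \emph{Electron. J. Combin.} 27(2) (2020), P2.54.

\bibitem[LR16]{LR}
J.~B. Lewis and V.~Reiner, Circuits and Hurwitz action in finite root systems, \emph{New York J. Math.} 22 (2016), 1457--1486.

\bibitem[Weg26]{Wegener}
P.~Wegener, Hurwitz equivalence of reflection factorizations in types $B$ and $D$, arXiv:2609.27060 (2026).

\bibitem[WY20]{WY1}
P.~Wegener and S.~Yahiatene, A note on non-reduced reflection factorizations of Coxeter elements, \emph{Algebr. Comb.} 3 (2020), 465--469.

\bibitem[WY23]{WY2}
P.~Wegener and S.~Yahiatene, Reflection factorizations and quasi-Coxeter elements, \emph{J. Comb. Algebra} 7 (2023), 127--157; numbering as in arXiv:2110.14581.

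\end{thebibliography}

\end{document}
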